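\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=\emph{(\roman*)}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{remark}{section}
\numberwithin{proposition}{section}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\ii{\textnormal{i}}
\newcommand\ee{\textnormal{e}}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cJ{\mathcal J}
\newcommand\cT{\mathcal T}
\newcommand\one{\mathbf 1}
\DeclareMathOperator\supp{supp}

\title[Nonexistence of travelling polarons]{Nonexistence of travelling polarons for the Landau--Pekar equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
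We prove that the Landau--Pekar equations on $\R^3$ have no travelling wave of nonzero velocity in which the electron is bound, or more generally has a finite first moment. The velocity and the coupling constant are arbitrary, and no symmetry, positivity or closeness to the ground state is assumed. This establishes, for all such waves, a conjecture of Feliciangeli, Rademacher and Seiringer. The proof expands the radiated field at large distance from the axis of motion and isolates an exponentially small term, quartic in the wave function, which the quadratic terms cannot cancel.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classical polaron problem}
An electron coupled to the polarization field of an ionic crystal is described by the Landau--Pekar equations
\begin{equation}\label{LP}
\left\{\begin{aligned}
\ii\partial_t\psi&=-\Delta\psi+V_\varphi\psi,\qquad V_\varphi=2(-\Delta)^{-\frac12}\Re\varphi,\\
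\ii\alpha^2\partial_t\varphi&=\varphi+(-\Delta)^{-\frac12}|\psi|^2,
\end{aligned}\right.\qquad (t,x)\in\R\times\R^3,
\end{equation}
where $\alpha>0$ is the coupling constant. They arise from the Fr\"ohlich Hamiltonian at strong coupling, see \cite{FG,LMRSS}.

\medskip

\noindent\emph{-- Cauchy theory}. The system is globally well-posed in $H^1(\R^3)\times L^2(\R^3)$, see \cite{FG}.

\medskip

\noindent\emph{-- Conservation laws}. The flow preserves the normalization $\|\psi\|_{L^2}=1$ and the energy
\[
\cG(\psi,\varphi)=\int|\nabla\psi|^2+\int V_\varphi|\psi|^2+\int|\varphi|^2 .
\]

\noindent\emph{-- Ground state}. The minimum of $\cG$ is negative. By \cite{Lieb}, it is attained at a pair $(\psi_{\rm P},\varphi_{\rm P})$, unique up to phase and translation, which represents the polaron at rest.

\subsection{Description of moving polarons}
System \eqref{LP} is not Galilean invariant. A \emph{travelling wave} of velocity $v\in\R^3$ and frequency $\mu\in\R$ is a solution
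\begin{equation}\label{TW}
\big(\ee^{-\ii\mu t}\psi(x-vt),\ \varphi(x-vt)\big),\qquad (\psi,\varphi)\in H^1\times L^2,\quad \|\psi\|_{L^2}=1 .
\end{equation}

\noindent\emph{-- The effective mass.} Landau and Pekar \cite{LP} assumed that such waves exist for small $v$. Expanding their energy, they obtained the effective mass $\frac23\alpha^4\|\nabla\varphi_{\rm P}\|_{L^2}^2$ at leading order in $\alpha$. Feliciangeli, Rademacher and Seiringer \cite{FRS} recovered this value from a variational principle which does not involve travelling waves.

\medskip

\noindent\emph{-- Emission of phonons.} The sound velocity of the field in \eqref{LP} is zero. A moving electron is therefore expected to lose energy by Cherenkov radiation, as a supersonic particle does in the model of \cite{FrG}. On this basis, it is conjectured in \cite[Conjecture 4.1]{FRS} that \emph{no travelling wave with $v\ne0$ exists, for any $\alpha>0$}. We know of no published proof of this in any range of the parameters. For a regularized model with positive sound velocity, subsonic travelling waves do exist \cite{Rad}. For the quantum model, the absence of a ground state at large total momentum is proved in \cite{Sch}.

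\subsection{Statement of the result}
We prove the conjecture for all waves with a localized electron.

\begin{theorem}[Nonexistence of travelling polarons]\label{th:1}
Let $\alpha>0$, $v\in\R^3\setminus\{0\}$ and $\mu\in\R$. Then \eqref{LP} has no travelling wave \eqref{TW} with any one of the following properties.
\begin{enumerate}
\item[\rm 1.]\emph{Bound electron:} $\mu<-\frac14|v|^2$.
\item[\rm 2.]\emph{Energy at most that of a free electron:} $\cG(\psi,\varphi)\le\frac14|v|^2$.
\item[\rm 3.]\emph{Finite first moment:} $\int|x|\,|\psi|^2<\infty$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Comments on Theorem~\ref{th:1}.}
\medskip

\noindent\emph{1. On the assumptions}. The number $\mu$ is an eigenvalue of $-\Delta+\ii v\cdot\nabla+V_\varphi$, whose essential spectrum is $[-\frac14|v|^2,\infty)$. Property 1 thus covers the whole discrete spectrum, including excited and degenerate levels. Property 3, which says that the electron has a mean position, is the weakest of the three. The only case of \cite[Conjecture 4.1]{FRS} that we do not exclude is that of an eigenvalue lying in the essential spectrum, with an eigenfunction of infinite first moment.

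\medskip

\noindent\emph{2. Exponentially small terms without a small parameter}. Solitary waves in resonance with linear waves are usually ruled out in a singular limit, by computing an exponentially small radiation amplitude; see \cite{SK,AM}. Here the role of the small parameter is played by the inverse distance to the axis of motion, so that large solutions are covered. Expansions in decaying exponentials have been used to study breathers in one dimension \cite{Ki,BMW}. In our situation, the terms of order two already have a continuum of decay rates, which contains the rate of the term of order four. We separate them in the way that multiparticle thresholds are recognized as singularities in scattering theory \cite{ELOP}, by means of a Volterra equation in the Borel plane (see \cite{Cos} for this technique).

\medskip

Besides removing the moment condition, a natural next question is whether every solution of \eqref{LP} with negative energy slows down as $t\to\infty$.

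\subsection{Outline of the proof}
Theorem~\ref{th:1} follows from a rigidity result for an elliptic system, Theorem~\ref{th:2} in Section~\ref{S:matching}.

\medskip

\noindent{\bf step 1.} The profile equation.
After a rotation, the velocity is $(v,0,0)$ with $v>0$. Set
\begin{equation}\label{red}
u=\sqrt2\,\ee^{-\ii vx_1/2}\psi,\qquad V=V_\varphi,\qquad E=\mu+\tfrac14v^2,\qquad k=(\alpha^2v)^{-1}.
\end{equation}
The field equation reads $(1+\ii k^{-1}\partial_1)\varphi=-(-\Delta)^{-1/2}|\psi|^2$. Applying $1-\ii k^{-1}\partial_1$ and taking the real part, we find
\begin{equation}\label{eq}
\left\{\begin{aligned}
&-\Delta u+Vu=Eu,&& u\in H^1(\R^3,\C),\\
&(1+k^{-2}\partial_1^2)\Delta V=|u|^2,&& V\in\dot H^1(\R^3,\R).
\end{aligned}\right.
\end{equation}
The second equation forces the Fourier transform of $|u|^2$ in $x_1$ to vanish at the frequency $k$. In Section~\ref{S:profile}, the case $E\ge0$ is reduced to a known theorem on embedded eigenvalues. The main case is $E<0$, and we scale it to $E=-1$.

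\medskip

\noindent{\bf step 2.} Decay rates in a transverse direction.
We regard $s=x_3$ as an evolution variable and take the Fourier transform in $(x_1,x_2)$, with dual variable $\eta\in\R^2$. A term of degree $M$ in $(u,\bar u)$ then decays like $\ee^{-s\lambda_M(\eta)}$ as $s\to\infty$, up to powers of $s$, where
\begin{equation}\label{tri}
\lambda_M(\eta)=\sqrt{M^2+|\eta|^2},\qquad
\lambda_{M+M'}(\eta+\eta')\le\lambda_M(\eta)+\lambda_{M'}(\eta').
\end{equation}
The potential splits into a harmonic part $V_0$, of degree $0$, and a remainder $V_1$, of degree $2$. In Section~\ref{S:asy}, we prove these bounds and show that $\hat u$ has an analytic far-field amplitude. In Section~\ref{S:lin}, we construct a solution $U$ of the linear equation with potential $V_0$ having the same amplitude. It extends holomorphically to a half-plane in $s$, and $\hat u-U$ is of degree $3$.

\medskip

\noindent{\bf step 3.} The matching.
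Let $U^+$ and $U^-$ be associated with $u$ and $\bar u$, and let $G(s)=(U^+*U^-)(s,\xi)$ for a suitable $\xi$ with $\xi_1=k$. By step 1, $G$ must cancel the terms of degree $4$, which we compute. This gives
\[
G(s)\sim c_0\,s^{b}\,\ee^{-s\lambda_4(\xi)}\quad\text{as } s\to\infty,\qquad c_0\neq0 .
\]
On the other hand, Laplace's method and the Phragm\'en--Lindel\"of principle show that $G$ cannot have this behavior.

\subsection*{Notation}
We write $\lambda=\lambda_1$, $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$, and
\[
\rho=|u|^2,\qquad q=\Delta V,\qquad u^+=u,\qquad u^-=\bar u .
\]
Elements of $\dot H^1(\R^3)$ belong to $L^6$. For $x=(y,s)\in\R^2\times\R$, we set
\[
\hat h(s,\eta)=(2\pi)^{-2}\int h(y,s)\ee^{-\ii y\cdot\eta}\,dy,
\]
so that $\widehat{gh}=\hat g*\hat h$, the convolution being in $\eta$. Primes on functions denote derivatives in $s$. For $M\ge0$,
\[
\cJ_Mh(s,\eta)=\int_s^\infty\frac{\sinh\big(\lambda_M(\eta)(t-s)\big)}{\lambda_M(\eta)}\,h(t,\eta)\,dt
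\]
solves $g''-\lambda_M^2g=h$ whenever $h$ decays fast enough. The constants $C,c>0$ may depend on the solution and on the parameters already fixed, but not on $s$ or $\eta$.

\section{The profile equation}\label{S:profile}
Throughout Sections~\ref{S:profile}--\ref{S:lin}, $k>0$ and $(u,V)$ is a solution of \eqref{eq} with $u\ne0$.

\subsection{The absence of a wake}

\begin{lemma}\label{le:q}
For both choices of sign,
\begin{equation}\label{q}
q(x)=k\int_0^\infty\sin(kt)\,\rho(x_1\pm t,x_2,x_3)\,dt .
\end{equation}
Moreover,
\begin{equation}\label{qb}
|q(x)|\le C\int_{|x'|\ge|x|-1}\rho(x')\,dx',\qquad \int|q|\le 2k\int|x|\rho .
\end{equation}
\end{lemma}
\begin{proof}
Since $V\in L^6$, elliptic regularity gives $u\in H^2$ and $\rho(x)\le C\int_{B(x,1)}\rho$. Let $q_\pm$ be the right-hand side of \eqref{q}. Both $q$ and $q_\pm$ solve $(1+k^{-2}\partial_1^2)q=\rho$.

Pair $q-q_\pm$ with a test function of $(x_2,x_3)$. The result is a combination of $\ee^{\ii kx_1}$ and $\ee^{-\ii kx_1}$. Since $q\in H^{-1}$ and $\rho\in L^1$, it tends to $0$ as $x_1\to\pm\infty$, in the sense that its translates tend to $0$ as distributions. Hence it vanishes, and $q=q_\pm$. Taking in \eqref{q} the sign of $x_1$, we obtain \eqref{qb}.
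\end{proof}

\subsection{Exclusion of nonnegative eigenvalues}
We use the following special case of the main theorem of Koch and Tataru \cite{KT}, in which the long-range potential is $E+Z\langle x\rangle^{-1}$.

\begin{lemma}[\cite{KT}]\label{le:KT}
Let $n\ge3$, $E>0$, $Z\ge0$ and $W\in L^{\frac{n+1}2}(\R^n,\R)$. If $w\in H^1(\R^n)$ solves $-\Delta w-Z\langle x\rangle^{-1}w+Ww=Ew$, then $w=0$.
\end{lemma}

\begin{proposition}\label{pr:neg}
If $\int|x|\rho<\infty$, then $E<0$.
\end{proposition}
\begin{proof}
Let $Z=\frac1{4\pi}\int\rho>0$ and $W=V+Z|x|^{-1}$. By \eqref{eq}, we have $V=\Delta^{-1}\rho-k^{-2}\partial_1^2\Delta^{-1}q$, and so
\[
W(x)=\frac1{4\pi}\int\Big(\frac1{|x|}-\frac1{|x-x'|}\Big)\rho(x')\,dx'-k^{-2}\partial_1^2\Delta^{-1}q(x).
\]
We claim that $W\in L^2\cap L^{5/2}(|x|^{3/2}dx)$. The norms of $|x|^{-1}-|x-x'|^{-1}$ in these two spaces are finite, and by scaling they equal $C|x'|^{1/2}$ and $C|x'|^{4/5}$. Minkowski's inequality thus handles the first term. By \eqref{qb}, $q\in L^1$ and $|q|\le C\langle x\rangle^{-1}$, so $q$ belongs to both spaces. The operator $\partial_1^2\Delta^{-1}$ is bounded on $L^p(|x|^\beta dx)$ for $1<p<\infty$ and $-3<\beta<3(p-1)$, see \cite{St}. The claim follows.

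Since $|x|^{-1}-\langle x\rangle^{-1}\in L^2$, Lemma~\ref{le:KT} with $n=3$ excludes $E>0$.

Suppose that $E=0$. We use the Kustaanheimo--Stiefel map \cite{KS},
\[
\Pi:\C^2\to\C\times\R,\qquad \Pi(X)=(2X_1\bar X_2,\ |X_1|^2-|X_2|^2).
\]
It satisfies $|\Pi(X)|=|X|^2$, $\int g\circ\Pi\,dX=\frac\pi4\int g\,|x|^{-1}dx$, and
\[
|\nabla(g\circ\Pi)|^2=4|X|^2|\nabla g|^2\circ\Pi,\qquad \Delta(g\circ\Pi)=4|X|^2(\Delta g)\circ\Pi .
\]
Hence $w=u\circ\Pi$ belongs to $H^1(\R^4)$ and solves
\[
-\Delta w+4|X|^2(W\circ\Pi)\,w=4Zw .
\]
This holds away from the origin, and then on $\R^4$ because a point has zero capacity. By the claim, the potential is in $L^{5/2}(\R^4)$. Lemma~\ref{le:KT} with $n=4$ gives $w=0$, a contradiction.
\end{proof}

\section{Asymptotics of the solution in a half-space}\label{S:asy}
From now on, $E<0$. The scaling $(u,V)\mapsto\ell^2(u,V)(\ell\,\cdot)$ replaces $(E,k)$ by $(\ell^2E,\ell k)$, so we may assume $E=-1$. The statements of Sections~\ref{S:asy} and~\ref{S:lin} apply to both $u^+$ and $u^-$, and we omit the superscript.

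\subsection{Sharp decay on the Fourier side}
By \eqref{qb}, $q$ is bounded. As $V\in L^6$, it follows that $V\in\mathcal C_b^1$ and that $V\to0$ at infinity. The maximum principle then gives $|u|\le C\ee^{-3|x|/4}$.

If $V\in\mathcal C^j_b$, interior estimates extend this bound to the derivatives of $u$ of order at most $j+1$. By \eqref{q}, it also holds for those of $q$, and so $V\in\mathcal C_b^{j+2}$. By induction, for every multi-index $\gamma$,
\begin{equation}\label{dec}
|\partial^\gamma u|+|\partial^\gamma(Vu)|+|\partial^\gamma q|\le C_\gamma\ee^{-3|x|/4}.
\end{equation}

In particular, $\hat u$, $\widehat{Vu}$ and $\hat q$ are holomorphic in $z=\eta+\ii\theta$ for $|\theta|\le\frac18$, and are bounded there by $C\langle\eta\rangle^{-3}\ee^{-|s|/2}$. In this strip, $\lambda(z)=(1+z\cdot z)^{1/2}$ has bounded gradient and satisfies $\Re\lambda(z)\ge\frac34\lambda(\eta)$. System \eqref{eq} gives
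\begin{gather}
\hat u''-\lambda^2\hat u=\widehat{Vu},\qquad
\hat u(s,z)=-\frac1{2\lambda(z)}\int_\R\ee^{-\lambda(z)|s-t|}\,\widehat{Vu}(t,z)\,dt,\label{Gu}\\
(1-k^{-2}\eta_1^2)\hat q=\hat\rho,\qquad
\hat V(s,\eta)=-\frac1{2|\eta|}\int_\R\ee^{-|\eta||s-t|}\,\hat q(t,\eta)\,dt .\label{GV}
\end{gather}
Since $\hat q$ is continuous, we obtain the \emph{non-radiation condition}
\begin{equation}\label{NR}
\hat\rho(s,\xi)=0\qquad\text{for all $s\in\R$ and all $\xi\in\R^2$ with $\xi_1=\pm k$.}
\end{equation}

The next result is an estimate of Agmon type \cite{Ag}, with a weight depending on the frequency.

\begin{proposition}\label{pr:dec}
For every $T\ge\frac12$, there exists $\theta_T>0$ such that, for $s\ge1$ and $z=\eta+\ii\theta$ with $|\theta|\le\theta_T$,
\begin{align}
|\hat u(s,z)|+|\widehat{Vu}(s,z)|&\le Cs^C\langle\eta\rangle^{-3}\ee^{-s\min(\Re\lambda(z),T)},\label{a}\\
|\partial_\eta^\gamma\hat q(s,\eta)|&\le C_\gamma s^{C_\gamma}\langle\eta\rangle^{-3}\ee^{-s\min(\lambda_2(\eta),T+\frac12)},\label{b}\\
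|\hat V(s,\eta)|&\le C|\eta|^{-1}\langle\eta\rangle^{-3}\ee^{-s\min(|\eta|,T)}.\label{c}
\end{align}
In particular, $\|V(\cdot,s)\|_{L^\infty}\le\|\hat V(s)\|_{L^1}\le C/s$.
\end{proposition}
\begin{proof}
Estimate \eqref{a} is known for $T=\frac12$. Assuming it for some $T$, we prove \eqref{b} and \eqref{c} for $T$, and then \eqref{a} for $T+\frac12$. We shall use
\begin{equation}\label{pe}
\langle\eta\rangle^3\langle\zeta\rangle^{-3}\langle\eta-\zeta\rangle^{-3}\le C\big(\langle\zeta\rangle^{-3}+\langle\eta-\zeta\rangle^{-3}\big).
\end{equation}

\emph{Proof of \eqref{b}.} We have $\hat\rho(s,z)=\int\hat u^+(s,z-\zeta)\hat u^-(s,\zeta)\,d\zeta$. For $|\theta|\le\theta_T/s$, we may replace $\Re\lambda(z)$ by $\lambda(\eta)$ in \eqref{a}. By \eqref{tri} and \eqref{pe},
\[
|\hat\rho(s,z)|\le Cs^C\langle\eta\rangle^{-3}\ee^{-s\min(\lambda_2(\eta),T+\frac12)} .
\]
Cauchy's inequalities give \eqref{b} with $\hat\rho$ in place of $\hat q$. Division by $1-k^{-2}\eta_1^2$ costs only powers of $s$. This is clear at distance at least $c/s$ from the lines $\eta_1=\pm k$, and closer to them it follows from \eqref{NR} and Taylor's formula.

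\emph{Proof of \eqref{c}.} Let $m=\min(|\eta|,T)$. In \eqref{GV}, we bound $\ee^{-|\eta||s-t|}$ by $\ee^{-m(s-t)}$. Since $\min(\lambda_2(\eta),T+\frac12)\ge m+c$, we have $\int\ee^{mt}|\hat q(t,\eta)|\,dt\le C\langle\eta\rangle^{-3}$, and \eqref{c} follows.

\emph{Proof of \eqref{a} for $T+\frac12$.} Let $w(\eta)=\min(\Re\lambda(\eta+\ii\theta),T+\frac12)$. This function takes values in $[\frac34,T+\frac12]$ and is constant outside a fixed ball. As $|\nabla\lambda|<1$ on $\R^2$, its Lipschitz constant is at most $1-c$ when $|\theta|$ is small. Hence
\begin{equation}\label{lip}
|w(\eta)-w(\eta-\zeta)|\le\min(|\zeta|,T)-c\min(|\zeta|,1).
\end{equation}
For $S\ge1$, the function
\[
Y(s)=\sup_\eta\ \langle\eta\rangle^3\ee^{w(\eta)\min(s,S)}|\hat u(s,\eta+\ii\theta)|
\]
is bounded on $[1,\infty)$. Write $\widehat{Vu}(t,z)=\int\hat V(t,\zeta)\hat u(t,z-\zeta)\,d\zeta$. By \eqref{c}, \eqref{pe} and \eqref{lip},
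\begin{equation}\label{Vu}
\langle\eta\rangle^3\ee^{w(\eta)\min(t,S)}|\widehat{Vu}(t,z)|\le Ct^{-1}Y(t),\qquad t\ge1 .
\end{equation}
We insert this in \eqref{Gu} and use $w\le\Re\lambda$. With $C_1$ independent of $S$ and $\theta$,
\[
Y(s)\le C_1+C_1\int_1^sY(t)\frac{dt}t+C_1\int_s^\infty\ee^{-(t-s)/2}\,Y(t)\frac{dt}t .
\]
Take $N=4C_1$, and then $s_0$ such that $C_1\int_s^\infty\ee^{-(t-s)/2}t^{N-1}dt\le\frac14s^N$ for $s\ge s_0$. On $[1,s_0]$, $Y$ is bounded independently of $S$. Thus $Y_*=\sup_{s\ge1}s^{-N}Y(s)$ satisfies $Y_*\le C+\frac12Y_*$. Letting $S\to\infty$ and using \eqref{Vu} completes the induction.
\end{proof}

\subsection{Preliminaries on the harmonic part of the potential}
By \eqref{b} with $T$ large, \eqref{GV} can be split as $\hat V=\hat V_0+\hat V_1$, where
\begin{equation}\label{split}
\hat V_0=\frac{a(\eta)}{|\eta|}\ee^{-s|\eta|},\qquad a(\eta)=-\frac12\int_\R\ee^{t|\eta|}\hat q(t,\eta)\,dt,\qquad \hat V_1=\cJ_0\hat q .
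\end{equation}
We use this splitting only for bounded $\eta$. There, $|\hat V_1|\le Cs^C\ee^{-s\lambda_2}$. The function $(r,\omega)\mapsto a(r\omega)$ is smooth on $[0,\infty)\times\mathbb S^1$, and we set
\[
\kappa=-\pi a(0)=\frac1{8\pi}\int\rho>0 .
\]

For a bounded, compactly supported function $h(\eta)$ and $s\in\C$, let
\[
K(s)h=\ee^{s\lambda}\,\hat V_0(s)*(\ee^{-s\lambda}h).
\]
In polar coordinates, the exponent in this integral is $-s\tau$, where
\[
\tau=r+\lambda(\eta-r\omega)-\lambda(\eta).
\]
Since $|\nabla\lambda|<1$, the map $r\mapsto\tau$ is a diffeomorphism of $[0,\infty)$. Denoting its inverse by $r=r(\tau,\omega,\eta)$, we get
\begin{equation}\label{K}
K(s)h=\int_0^\infty\ee^{-s\tau}L(\tau)h\,d\tau,\qquad
L(\tau)h(\eta)=\int_{\mathbb S^1}a(r\omega)\,h(\eta-r\omega)\,\partial_\tau r\,d\omega .
\end{equation}

\begin{lemma}\label{le:K}
There exist differential operators $P_j$ on $\R^2$, of order at most $j$ and with smooth coefficients, such that $P_0=-2\kappa\lambda$ and the following holds. If $\Omega$ is a closed ball, $h\in\mathcal C_c^\infty(\R^2)$ is supported in $\Omega$, and $\Re s\ge1$, then for all $m,n\ge0$,
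\[
\Big\|K(s)h-\sum_{j<n}s^{-1-j}P_jh\Big\|_{\mathcal C^m(\Omega)}\le C_{m,n,\Omega}\,|s|^{-1-n}\|h\|_{\mathcal C^{m+n+1}} .
\]
\end{lemma}
\begin{proof}
The function $L(\tau)h(\eta)$ is smooth on $[0,\infty)\times\Omega$ and vanishes for large $\tau$. Integrating by parts $n+1$ times in \eqref{K} gives the estimate, with $P_jh=\partial_\tau^jL(\tau)h|_{\tau=0}$. Finally,
\[
P_0=a(0)\int_{\mathbb S^1}\frac{d\omega}{1-\omega\cdot\eta/\lambda}=2\pi a(0)\lambda .\qedhere
\]
\end{proof}

The function $\ee^{-s\lambda}F$ solves the linear equation with potential $V_0$ if and only if $F''-2\lambda F'=K(s)F$. Given a smooth function $f$ on $\R^2$, we define approximate solutions
\begin{equation}\label{FN}
F_N=\sum_{j<N}s^{\kappa-j}f_j(\eta)
\end{equation}
by $f_0=f$ and
\[
2j\lambda f_j=\sum_{i=1}^jP_if_{j-i}-(\kappa-j+1)(\kappa-j)f_{j-1},\qquad j\ge1 .
\]
Then $f_j$ is obtained from $f$ by a differential operator of order at most $j$. For $n\ge N$,
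\begin{equation}\label{res}
F_N''-2\lambda F_N'-\sum_{j<n}s^{-1-j}P_jF_N=O(|s|^{\kappa-N-1}),
\end{equation}
uniformly for $\Re s\ge1$ and bounded $\eta$. The same bound holds for all $\eta$-derivatives.

\subsection{The far-field amplitude}

\begin{proposition}\label{pr:f}
There exists a real-analytic function $f:\R^2\to\C$ such that, with $F_N$ given by \eqref{FN}, for every $N$,
\begin{equation}\label{exp}
\ee^{s\lambda}\hat u=F_N+O(s^{\kappa-N})\quad\text{as $s\to\infty$, locally uniformly in $\eta$.}
\end{equation}
\end{proposition}
\begin{proof}
Fix a closed ball $\Omega$. We write $H\in\mathcal S^d$ if $H(s,\eta)$ and all its $\eta$-derivatives are $O(s^d)$ on $[1,\infty)\times\Omega$.

\textbf{Step 1.} The equation of $F=\ee^{s\lambda}\hat u$.
Let $\chi\in\mathcal C_c^\infty$ be equal to $1$ near $\Omega$, and take $T$ with $\lambda\le T-1$ on $\supp\chi$. By \eqref{a}, the functions $F$ and $F''-2\lambda F'=\ee^{s\lambda}\widehat{Vu}$ are holomorphic and $O(s^{d_0})$ in a fixed complex neighborhood of $\supp\chi$. We may take $d_0\in\kappa+\frac12+\mathbb N$. By Cauchy's inequalities and Lemma~\ref{le:K}, the function
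\[
\cE=F''-2\lambda F'-K(s)(\chi F)=\ee^{s\lambda}\big[\hat V*((1-\chi)\hat u)+\hat V_1*(\chi\hat u)\big]
\]
belongs to $\mathcal S^{d_0}$.

Moreover, $\cE=O(\ee^{-cs})$ on $\Omega$. Indeed, the first convolution involves $\hat V(s,\zeta)$ only for $|\zeta|\ge c$, where
\[
\min(|\zeta|,T)+\min(\lambda(\eta-\zeta),T)\ge\lambda(\eta)+c .
\]
The second one is $O(s^C\ee^{-s\lambda_3})$ by \eqref{tri}. By interpolation, $\cE\in\mathcal S^d$ for all $d$. Lemma~\ref{le:K} now gives, for all $n$,
\begin{equation}\label{eqF}
F''-2\lambda F'-\sum_{j<n}s^{-1-j}P_jF\in\mathcal S^{d_0-1-n}.
\end{equation}

\textbf{Step 2.} Gain of one power. We claim that if $d-\kappa\notin\mathbb Z$,
\[
H\in\mathcal S^d\quad\text{and}\quad H''-2\lambda H'+2\kappa\lambda s^{-1}H\in\mathcal S^{d-2},
\]
then $H-s^\kappa h\in\mathcal S^{d-1}$ for some $h\in\mathcal C^\infty(\Omega)$.

Let $g=H''-2\lambda H'\in\mathcal S^{d-1}$. Since $H$ is polynomially bounded,
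\[
H'(s)=-\int_s^\infty\ee^{-2\lambda(t-s)}g(t)\,dt\in\mathcal S^{d-1}.
\]
We substitute $g=-2\kappa\lambda t^{-1}H$ modulo $\mathcal S^{d-2}$ and integrate by parts. This yields $H'-\kappa s^{-1}H\in\mathcal S^{d-2}$, that is, $(s^{-\kappa}H)'\in\mathcal S^{d-\kappa-2}$. The claim follows by integration, from $1$ if $d>\kappa+1$ and from $\infty$ otherwise.

\textbf{Step 3.} The expansion.
By \eqref{eqF}, Step 2 applies to $F$ successively with $d=d_0,d_0-1,\dots,\kappa+\frac12$. We obtain $F-s^\kappa f\in\mathcal S^{\kappa-1/2}$, where $f=\lim s^{-\kappa}F$ is smooth and does not depend on the choice of $\Omega$.

Let $H=F-F_N\in\mathcal S^{\kappa-1/2}$. By \eqref{res} and \eqref{eqF}, Step 2 applies to $H$ as long as $d\ge\kappa-N+1$. Each time, $h=0$ because $d<\kappa$. Thus $H\in\mathcal S^{\kappa-N+1/2}$. Replacing $N$ by $N+1$ gives \eqref{exp}.

\textbf{Step 4.} Analyticity.
Let $g_j=2^{-j\kappa}F(2^j,\cdot)$. The differences $g_{j+1}-g_j$ are holomorphic and $O(2^{Cj})$ in a complex neighborhood of $\Omega$, and they are $O(2^{-j})$ on $\Omega$. By the two-constants theorem, applied in each variable, they are $O(2^{-j/2})$ in a small complex neighborhood of any interior point of $\Omega$. Hence $f=\lim g_j$ is analytic.
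\end{proof}

\section{Solutions of the linear equation in a half-plane}\label{S:lin}
Let $T>1$ and $B=\{\eta:\lambda(\eta)\le T\}$. We fix $\chi\in\mathcal C_c^\infty(\R^2)$ equal to $1$ on $\{\lambda\le T+1\}$. The functions $F_N$ are those of Proposition~\ref{pr:f}.

\subsection{Construction of a solution with prescribed amplitude}

\begin{proposition}\label{pr:U}
For every integer $n\ge1$, there exist $N>n+\kappa$ and a function $R(s,\eta)$, holomorphic in $\Re s>1$ and vanishing for $\eta\notin B$, such that
\begin{equation}\label{R}
|R(s,\eta)|\le C|s|^{-n}\qquad\text{for }\Re s\ge2,
\end{equation}
and such that $U=\ee^{-s\lambda}(\chi F_N+R)$ satisfies
\begin{equation}\label{eqU}
U''-\lambda^2U=\hat V_0*U\qquad\text{for }\eta\in B .
\end{equation}
If $f=0$, then $U=0$.
\end{proposition}
\begin{remark}
Estimate \eqref{R} holds up to the vertical line $\Re s=2$. On this line, $\ee^{-s\lambda}$ oscillates instead of decaying. This property of $U$ is what will distinguish it from the nonlinear terms.
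\end{remark}
\begin{proof}
Equation \eqref{eqU} amounts to
\[
R''-2\lambda R'=K(s)R+\cE\quad\text{on }B,\qquad \cE=K(s)(\chi F_N)-F_N''+2\lambda F_N'.
\]
Set $\nu=N-\kappa-1$ and assume $\nu>n$. The function $\cE$ is holomorphic for $\Re s>0$. By Lemma~\ref{le:K} and \eqref{res}, $|\cE|\le C|s|^{-\nu-2}$ for $\Re s\ge1$ and $\eta\in B$. Hence $\cE$ is the Laplace transform of
\[
\Phi_0(\tau)=\frac1{2\pi\ii}\int_{\Re s=\sigma}\ee^{s\tau}\cE(s)\,ds,\qquad\tau>0,
\]
where $\sigma\ge1$ is arbitrary. The choice $\sigma=1+1/\tau$ gives
\begin{equation}\label{Phi0}
|\partial_\tau^j\Phi_0|\le C\ee^\tau\tau^{\nu+1-j},\qquad 0\le j\le n .
\end{equation}

We look for $R=\int_0^\infty\ee^{-s\tau}\Phi(\tau)\,d\tau$. By \eqref{K}, it suffices to solve, on $B$,
\begin{equation}\label{Vol}
\Phi(\tau)=\frac1{\tau(\tau+2\lambda)}\Big(\int_0^\tau L(t)\Phi(\tau-t)\,dt+\Phi_0(\tau)\Big).
\end{equation}
We work in the Banach space of Borel functions $\Phi(\tau,\eta)$, of class $\mathcal C^n$ in $\tau>0$ and vanishing for $\eta\notin B$, with the norm
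\[
\|\Phi\|=\max_{j\le n}\ \sup_{\tau,\eta}\ \ee^{-\tau}\tau^{j-\nu}|\partial_\tau^j\Phi(\tau,\eta)| .
\]
If $h$ vanishes outside $B$, then $\sup_B|L(t)h|\le C_B\sup_B|h|$ for all $t$. All derivatives of the integral in \eqref{Vol} can be put on $\Phi$, with no boundary terms. Therefore
\[
\Big|\partial_\tau^j\int_0^\tau L(t)\Phi(\tau-t)\,dt\Big|\le\frac{C_B}{\nu-n}\,\|\Phi\|\,\ee^\tau\tau^{\nu+1-j},\qquad j\le n .
\]
Also, $|\partial_\tau^j[\tau(\tau+2\lambda)]^{-1}|\le C_j\tau^{-1-j}$. The linear part of \eqref{Vol} thus has norm at most $C(n,B)/(\nu-n)$, which is less than $\frac12$ for $N$ large. The source term has finite norm by \eqref{Phi0}.

Hence \eqref{Vol} has a unique solution, which is zero if $f=0$. Integrating by parts $n$ times in the definition of $R$ gives \eqref{R}.
\end{proof}

\subsection{Comparison with the nonlinear solution}

\begin{proposition}\label{pr:D}
Let $n$ be large enough, depending on $T$. For large real $s$, we have $\hat u=U+D+\tilde D$, where $D$ vanishes outside $B$,
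\begin{equation}\label{Db}
|D|\le Cs^C\ee^{-s\lambda_3},\qquad|\tilde D|\le C\langle\eta\rangle^{-3}\ee^{-sT},
\end{equation}
and
\begin{equation}\label{eqD}
D=\cJ_1\big(\hat V_1*U+\hat V*D\big)\quad\text{on }B .
\end{equation}
If $f=0$, then $D=0$.
\end{proposition}
\begin{proof}
Let $X=\hat u-U$. We use \eqref{exp} and \eqref{R} where $\lambda\le T+1$, and \eqref{a} with $T+1$ elsewhere. This gives
\begin{equation}\label{X}
|X|\le Cs^{-n}\langle\eta\rangle^{-3}\ee^{-s\min(\lambda,T)} .
\end{equation}
By \eqref{Gu} and \eqref{eqU},
\begin{equation}\label{eqX}
X''-\lambda^2X=\hat V*X+\hat V_1*U\quad\text{on }B .
\end{equation}

Let $w$ be one of the functions $\lambda$, $\lambda_3$, $T$. Its Lipschitz constant on $B$ is less than $1$. Estimate \eqref{c}, with a parameter larger than the diameter of $B$, yields
\begin{equation}\label{Vw}
|\hat V|*(\one_B\ee^{-sw})\le C\ee^{-sw}\int|\zeta|^{-1}\ee^{-cs|\zeta|}d\zeta\le C_2s^{-1}\ee^{-sw}\quad\text{on }B,
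\end{equation}
with $C_2$ independent of $n$. On $B$, we have $w\ge\lambda$ and $\lambda_3\ge\lambda+c$. Hence, for $d\in\R$,
\[
\cJ_1(s^{-n-1}\ee^{-sw})\le\frac1{2n}s^{-n}\ee^{-sw},\qquad
\cJ_1(s^{d}\ee^{-s\lambda_3})\le C_d\,s^{d}\ee^{-s\lambda_3}.
\]
Take $n\ge C_2$ and set $\cT h=\one_B\cJ_1(\hat V*(\one_Bh))$. Let $m$ be any of the three majorants
\[
m_1=s^{-n}\ee^{-s\lambda},\qquad m_2=s^{d}\ee^{-s\lambda_3},\qquad m_3=s^{-n}\ee^{-sT}.
\]
On $s\ge s_0(d)$, the bound $|h|\le m$ implies $|\cT h|\le\frac12m$.

The right-hand side of \eqref{eqX} is $O(s^{-n-1}\ee^{-s\lambda})$, and $X=o(\ee^{-s\lambda})$. We may therefore integrate \eqref{eqX} from infinity. On $B$, this gives
\[
X=\cT X+X_2+X_3,\qquad X_2=\cJ_1(\hat V_1*U),\qquad X_3=\cJ_1\big(\hat V*(\one_{B^c}X)\big).
\]
Here $|X|\le Cm_1$, $|X_3|\le Cm_3$ by \eqref{X}, and $|X_2|\le Cm_2$ for some $d$ by \eqref{tri}. Thus $\cT^jX\to0$, and $X=\sum_j\cT^jX_2+\sum_j\cT^jX_3$ on $B$. It remains to set $D=\one_B\sum_j\cT^jX_2$ and $\tilde D=X-D$.
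\end{proof}

\begin{lemma}\label{le:f}
The amplitude $f$ is not identically zero.
\end{lemma}
\begin{proof}
Otherwise, Proposition~\ref{pr:D} gives $\|u(\cdot,s)\|_{L^2}=O(\ee^{-sT})$ for every $T$. By elliptic estimates, the $H^2$ norm of $u$ on $\R^2\times(s,s+1)$ has the same decay.

Let $\phi(s)=\tau s-\log s$ with $\tau>1$. For $g\in\mathcal C_c^\infty((1,\infty))$ and $h=\ee^\phi g$,
\[
\|\ee^\phi(\partial_s\pm\lambda)g\|_{L^2}^2=\|h'\|_{L^2}^2+\|(\phi'\mp\lambda)h\|_{L^2}^2+\int\phi''|h|^2 .
\]
We have $\phi'\ge\tau-1$ and $\phi''=s^{-2}$. Using the identity once with each sign, we get
\[
\|\ee^\phi(g''-\lambda^2g)\|_{L^2}\ge(\tau-1)\|s^{-1}\ee^\phi g\|_{L^2}.
\]
Let $\beta(s)$ be smooth, equal to $0$ for $s\le1$ and to $1$ for $s\ge2$. By density, the inequality applies to $g=\beta\hat u(\cdot,\eta)$, and we integrate its square in $\eta$. Since $(\Delta-1)u=Vu$ and $|V|\le C/s$,
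\[
(\tau-1-C)\|s^{-1}\ee^\phi\beta u\|_{L^2(\R^3)}\le\|\ee^\phi[\Delta,\beta]u\|_{L^2(\R^3)}\le C\ee^{2\tau}.
\]
Letting $\tau\to\infty$ shows that $u=0$ for $s>2$. As $V$ is bounded, unique continuation gives $u=0$, contrary to our assumption.
\end{proof}

\section{Matching}\label{S:matching}
We now compare the linear and nonlinear contributions to the non-radiation condition \eqref{NR}.

\begin{theorem}\label{th:2}
Let $k>0$ and $E\in\R$, and let $(u,V)$ solve \eqref{eq}. If $E<0$, or if $\int|x||u|^2<\infty$, then $u=0$.
\end{theorem}
\begin{proof}
Suppose that $u\ne0$. By Proposition~\ref{pr:neg} and scaling, we may assume $E=-1$.

\textbf{Step 1.} Choice of the parameters.
The amplitudes $f^\pm$ of $u^\pm$ are analytic and nonzero, by Proposition~\ref{pr:f} and Lemma~\ref{le:f}. Hence
\[
f^\pm(\eta)=(\eta_1-k/4)^{m_\pm}g^\pm(\eta),
\]
where $m_\pm\ge0$ are integers and $g^\pm$ are analytic and not identically zero on the line $\eta_1=k/4$. We choose a point $\eta_*$ of this line such that $g^+(\eta_*)g^-(\eta_*)\ne0$, and we set
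\[
\xi=4\eta_*,\qquad T=\lambda_4(\xi)+1,\qquad d_\pm=\kappa-\tfrac12m_\pm,\qquad d=d_++d_--1 .
\]
Then $\xi_1=k$, and $\eta_*$ and $3\eta_*$ are interior points of $B$. We fix $n$ large enough for Proposition~\ref{pr:D} to hold, and such that
\begin{equation}\label{n}
n>-d_\pm,\qquad \kappa-n<2d-1 .
\end{equation}
Let $U^\pm$, $D^\pm$ and $\tilde D^\pm$ be given by Propositions~\ref{pr:U} and~\ref{pr:D}, and let
\[
G(s)=(U^+*U^-)(s,\xi),\qquad\Re s\ge2 .
\]
We expand the identity $(\hat u^+*\hat u^-)(s,\xi)=0$, which is \eqref{NR}. By \eqref{Db} and \eqref{tri}, for large real $s$,
\begin{equation}\label{match}
G(s)=-(D^+*U^-+U^+*D^-)(s,\xi)+O\big(s^C\ee^{-s\min(T,\lambda_6(\xi))}\big).
\end{equation}

\textbf{Step 2.} A calculus of leading terms.
Let $M\ge1$ and $b\in\R$. Consider a function $h(s,\eta)$, defined for large $s$ and vanishing for $\eta$ outside a fixed compact set. We write $h\in\cA_M^b$ if
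\[
|h(s,\eta)|\le Cs^b\big\langle\sqrt s\,(\eta-M\eta_*)\big\rangle^C\ee^{-s\lambda_M(\eta)} .
\]
We then define, for $p\in\R^2$,
\[
\Theta_s(p)=s^{-b}\exp\big(sM\lambda(\eta_*)+\sqrt s\,\nabla\lambda(\eta_*)\cdot p\big)\,h\big(s,M\eta_*+p/\sqrt s\big).
\]
The exponent is the first order Taylor polynomial of $s\lambda_M=sM\lambda(\cdot/M)$ at $M\eta_*$. Since $\lambda_M$ is uniformly convex on compact sets, $|\Theta_s(p)|\le C\ee^{-c|p|^2}$. If $\Theta_s$ converges locally uniformly to a continuous function $H$ as $s\to\infty$, we call $H$ the \emph{profile} of $h$.

\begin{lemma}\label{le:A}
\begin{enumerate}
\item If $h_1\in\cA_{M_1}^{b_1}$ and $h_2\in\cA_{M_2}^{b_2}$ have profiles $H_1$ and $H_2$, then $h_1*h_2\in\cA_{M_1+M_2}^{b_1+b_2-1}$, with profile $H_1*H_2$.
\item For $0\le M'<M$, the operator $\cJ_{M'}$ preserves $\cA_M^b$ and multiplies profiles by $(M^2-M'^2)^{-1}$.
\item If $h\in\cA_3^b$ vanishes outside $B$, then $\one_B(\hat V*h)\in\cA_3^{b-1}$.
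\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $M=M_1+M_2$. On compact sets,
\[
\lambda_{M_1}(\zeta)+\lambda_{M_2}(\eta-\zeta)\ge\lambda_M(\eta)+c\,|\zeta-M_1\eta/M|^2 .
\]
The two polynomial weights are bounded by a power of
\[
C\big\langle\sqrt s(\zeta-M_1\eta/M)\big\rangle\big\langle\sqrt s(\eta-M\eta_*)\big\rangle .
\]
Integration in $\zeta\in\R^2$ produces the factor $s^{-1}$, which proves the bound. The function $\Theta_s$ of $h_1*h_2$ is exactly the convolution of those of $h_1$ and $h_2$. These converge in $L^2$ by their Gaussian bounds, so their convolution converges uniformly.

(ii) On compact sets, $\lambda_M\ge\lambda_{M'}+c$, which gives the bound. For fixed $t\ge0$, the function $\ee^{t\lambda_M}h(s+t,\eta)$ has the same profile as $h$. We conclude by dominated convergence and the identity
\[
\int_0^\infty\frac{\sinh(\lambda_{M'}t)}{\lambda_{M'}}\,\ee^{-t\lambda_M}dt=\frac1{M^2-M'^2}.
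\]

(iii) We argue as for \eqref{Vw}, using $\int|\zeta|^{-1}\ee^{-cs|\zeta|}\langle\sqrt s\,\zeta\rangle^Cd\zeta\le C/s$.
\end{proof}

\textbf{Step 3.} The term of degree four.
In this step, $\hat u^\pm$, $\hat\rho$, $\hat q$ and $\hat V_1$ are restricted to arbitrarily large fixed balls. Let $Q(p)=\frac12\nabla^2\lambda(\eta_*)(p,p)$.

The coefficient $f_j^\pm$ involves at most $j$ derivatives of $f^\pm$. At $\eta=\eta_*+p/\sqrt s$, we therefore have
\[
|s^{-j}f_j^\pm(\eta)|\le Cs^{-(m_\pm+j)/2}\langle p\rangle^{m_\pm}.
\]
By \eqref{exp}, \eqref{R} and \eqref{n}, both $\hat u^\pm$ and $U^\pm$ belong to $\cA_1^{d_\pm}$, with the profile
\[
H_\pm(p)=g^\pm(\eta_*)\,p_1^{m_\pm}\,\ee^{-Q(p)} .
\]

By \eqref{a}, truncating $\hat u^\pm$ to a large enough ball changes $\hat\rho=\hat u^+*\hat u^-$ by $O(\ee^{-sT'})$, with $T'$ as large as we wish. Lemma~\ref{le:A}(i) shows that $\hat\rho\in\cA_2^d$, with profile
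\[
H=H_+*H_- .
\]
Near $2\eta_*$, we have $\hat q=(1-k^{-2}\eta_1^2)^{-1}\hat\rho$, and the factor equals $\frac43$ at that point. Away from $2\eta_*$, the weight $\langle\sqrt s(\eta-2\eta_*)\rangle^C$ absorbs the power of $s$ in \eqref{b}. Thus $\hat q\in\cA_2^d$, with profile $\frac43H$. By Lemma~\ref{le:A}(ii), $\hat V_1=\cJ_0\hat q\in\cA_2^d$ has profile $\frac13H$. By (i) and (ii),
\[
\one_B\,\cJ_1(\hat V_1*U^\pm)\in\cA_3^{d+d_\pm-1},\quad\text{with profile }\tfrac1{24}\,H*H_\pm .
\]

By \eqref{Db}, $D^\pm\in\cA_3^b$ for some $b$. By (ii) and (iii), the term $\cJ_1(\hat V*D^\pm)$ in \eqref{eqD} then belongs to $\cA_3^{b-1}$. After finitely many iterations, we find that $D^\pm\in\cA_3^{d+d_\pm-1}$, with profile $\frac1{24}H*H_\pm$.

We apply (i) once more and evaluate at $\xi=4\eta_*$, that is, at $p=0$. Identity \eqref{match} becomes
\begin{equation}\label{G4}
G(s)=(c_0+o(1))\,s^{2d-1}\ee^{-s\lambda_4(\xi)},\qquad c_0=-\frac1{12}\int H(p)H(-p)\,dp .
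\end{equation}

Let us check that $c_0\ne0$. We have $H=g^+(\eta_*)g^-(\eta_*)H_0$, where $H_0$ is real-valued and $H_0(-p)=(-1)^{m_++m_-}H_0(p)$. The Fourier transform of $H_0$ is the product of two nonzero analytic functions, so $H_0\ne0$. Hence
\[
|c_0|=\tfrac1{12}\,|g^+(\eta_*)g^-(\eta_*)|^2\,\|H_0\|_{L^2}^2>0 .
\]

\textbf{Step 4.} The term of degree two.
Let $\Lambda(\eta)=\lambda(\eta)+\lambda(\xi-\eta)-\lambda_2(\xi)$. This function is nonnegative and strictly convex. It vanishes at its only critical point $\xi/2$, which is nondegenerate. For $\Re s\ge2$,
\[
\ee^{s\lambda_2(\xi)}G(s)=\int\ee^{-s\Lambda(\eta)}\,(\chi F_N^++R^+)(s,\eta)\,(\chi F_N^-+R^-)(s,\xi-\eta)\,d\eta .
\]
By \eqref{R}, the terms containing $R^+$ or $R^-$ are $O(|s|^{\kappa-n})$. Each of the others has the form $s^{2\kappa-j}\int\ee^{-s\Lambda}h\,d\eta$ with $h\in\mathcal C_c^\infty(\R^2)$.

By the Morse lemma in dimension two, the image of $h\,d\eta$ under $\Lambda$ has a compactly supported density which is smooth on $[0,\infty)$. Integrating by parts, we expand $\int\ee^{-s\Lambda}h\,d\eta$ in powers of $1/s$, to any order and uniformly for $\Re s\ge2$. Therefore
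\[
\ee^{s\lambda_2(\xi)}G(s)=\sum_{1\le j<n+\kappa}\gamma_j\,s^{2\kappa-j}+O(|s|^{\kappa-n}),\qquad\Re s\ge2,
\]
for some constants $\gamma_j$. Since $\lambda_4(\xi)>\lambda_2(\xi)$, \eqref{G4} shows that the left-hand side decays exponentially on the real axis. Hence all the $\gamma_j$ vanish, and
\begin{equation}\label{G2}
|G(s)|\le C|s|^{\kappa-n}\ee^{-\lambda_2(\xi)\Re s},\qquad\Re s\ge2 .
\end{equation}

\textbf{Step 5.} Conclusion.
Let $\Gamma(s)=s^{n-\kappa}\ee^{s\lambda_4(\xi)}G(s)$. By \eqref{G2}, this holomorphic function is of exponential type in $\Re s\ge2$, and $|\Gamma|\le C_3$ on the line $\Re s=2$. By \eqref{G4}, it is polynomially bounded on the real axis.

For $\varepsilon>0$, the function $\ee^{-\varepsilon s}\Gamma$ is thus bounded on the boundaries of the two quadrants $\{\Re s\ge2,\ \pm\Im s\ge0\}$. By the Phragm\'en--Lindel\"of principle, it is bounded in each of them. The maximum principle in the half-plane then gives $|\ee^{-\varepsilon s}\Gamma|\le C_3$. Letting $\varepsilon\to0$, we obtain
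\[
|G(s)|\le C_3\,s^{\kappa-n}\ee^{-s\lambda_4(\xi)},\qquad s\ge2 .
\]
Since $\kappa-n<2d-1$ and $c_0\ne0$, this contradicts \eqref{G4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Given a travelling wave with $v\ne0$, define $(u,V,E,k)$ by \eqref{red}. Then $u\ne0$ and \eqref{eq} holds. Property 1 means that $E<0$, and property 3 means that $\int|x||u|^2<\infty$. Both are excluded by Theorem~\ref{th:2}.

Assume property 2. The current $\Im(\bar u\nabla u)$ is integrable and divergence free, so its integral vanishes. Consequently,
\[
\cG(\psi,\varphi)=E+\tfrac14|v|^2+\|\varphi\|_{L^2}^2 .
\]
The field equation shows that $\varphi\ne0$. Hence $E<0$, which is again excluded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} Agmon, S.,
\emph{Lectures on exponential decay of solutions of second-order elliptic equations},
Mathematical Notes 29, Princeton University Press, 1982.

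\bibitem{AM} Amick, C. J.; McLeod, J. B.,
A singular perturbation problem in water waves,
\emph{Stab. Appl. Anal. Contin. Media} \textbf{1} (1991), 127--148.

\bibitem{BMW} Birnir, B.; McKean, H. P.; Weinstein, A.,
The rigidity of sine-Gordon breathers,
\emph{Comm. Pure Appl. Math.} \textbf{47} (1994), 1043--1051.

\bibitem{Cos} Costin, O.,
\emph{Asymptotics and Borel summability},
Chapman \& Hall/CRC, 2009.

\bibitem{ELOP} Eden, R. J.; Landshoff, P. V.; Olive, D. I.; Polkinghorne, J. C.,
\emph{The analytic S-matrix},
Cambridge University Press, 1966.

\bibitem{FRS} Feliciangeli, D.; Rademacher, S.; Seiringer, R.,
The effective mass problem for the Landau--Pekar equations,
\emph{J. Phys. A} \textbf{55} (2022), 015201; arXiv:2107.03720.

\bibitem{FG} Frank, R. L.; Gang, Z.,
Derivation of an effective evolution equation for a strongly coupled polaron,
\emph{Anal. PDE} \textbf{10} (2017), 379--422.

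\bibitem{FrG} Fr\"ohlich, J.; Gang, Z.,
Emission of Cherenkov radiation as a mechanism for Hamiltonian friction,
\emph{Adv. Math.} \textbf{264} (2014), 183--235.

\bibitem{Ki} Kichenassamy, S.,
Breather solutions of the nonlinear wave equation,
\emph{Comm. Pure Appl. Math.} \textbf{44} (1991), 789--818.

\bibitem{KT} Koch, H.; Tataru, D.,
Carleman estimates and absence of embedded eigenvalues,
\emph{Comm. Math. Phys.} \textbf{267} (2006), 419--449.

\bibitem{KS} Kustaanheimo, P.; Stiefel, E.,
Perturbation theory of Kepler motion based on spinor regularization,
\emph{J. Reine Angew. Math.} \textbf{218} (1965), 204--219.

\bibitem{LP} Landau, L. D.; Pekar, S. I.,
Effective mass of a polaron,
\emph{Zh. Eksp. Teor. Fiz.} \textbf{18} (1948), 419--423.

\bibitem{LMRSS} Leopold, N.; Mitrouskas, D.; Rademacher, S.; Schlein, B.; Seiringer, R.,
Landau--Pekar equations and quantum fluctuations for the dynamics of a strongly coupled polaron,
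\emph{Pure Appl. Anal.} \textbf{3} (2021), 653--676.

\bibitem{Lieb} Lieb, E. H.,
Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation,
\emph{Stud. Appl. Math.} \textbf{57} (1977), 93--105.

\bibitem{Rad} Rademacher, S.,
Traveling waves and effective mass for the regularized Landau--Pekar equations,
arXiv:2211.08198.

\bibitem{Sch} Schmidt, T.,
The Fr\"ohlich polaron at large total momentum in $d=3$,
arXiv:2610.16081.

\bibitem{SK} Segur, H.; Kruskal, M. D.,
Nonexistence of small-amplitude breather solutions in $\phi^4$ theory,
\emph{Phys. Rev. Lett.} \textbf{58} (1987), 747--750.

\bibitem{St} Stein, E. M.,
Note on singular integrals,
\emph{Proc. Amer. Math. Soc.} \textbf{8} (1957), 250--254.

\end{thebibliography}
\end{document}
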